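# Functions whose n-th derivative changes sign at most n + m times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśnicki and Simon characterised the functions that vanish at infinity and whose $n$-th derivative changes sign exactly $n$ times. We characterise, for every $m$, those whose $n$-th derivative changes sign at most $n+m$ times, and we compute the least such $m$ from the Fourier transform. Their theorem is the case $m=0$. We also prove their conjecture that the rescaled zeros of the derivatives of a bell-shaped function converge, and we identify the limit. Finally, we show that $n+o(n)$ sign changes already force the Fourier transform to extend to a half-plane, and that compact support requires $(2-o(1))n$ sign changes. Both linear rates are sharp.

## 1. Introduction

Let $S(u)$ be the number of sign changes of a real continuous function $u$. Write $\mathbb H=\{\operatorname{Im}z>0\}$, $D=d/dx$, $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $\hat f(\xi)=\int e^{-i\xi x}f(x)\,dx$. In formulas for Fourier transforms, $z=i\xi$. "CM" means completely monotone on $(0,\infty)$.

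Let $\mathcal E$ be the class of entire functions
$$E(z)=e^{-az^2+bz}\prod_j(1+\alpha_jz)e^{-\alpha_jz},\qquad a\ge0,\quad b,\alpha_j\in\mathbb R,\quad \sum\alpha_j^2<\infty .$$
Each $1/E$ is the Fourier transform of a probability measure, called a *Pólya frequency function*. Point masses are allowed. For real $\varphi$ with $\int|\varphi(s)|(1+|s|)^{-3}ds<\infty$, put
$$X[\varphi](z)=\exp\int_{\mathbb R}\Big(\frac1{z+s}-\Big(\frac1s-\frac z{s^2}\Big)\mathbf 1_{|s|\ge1}\Big)\varphi(s)\,ds,\qquad z\in\mathbb H .$$

### Known results

A smooth $f\ge0$ is *bell-shaped* if it tends to $0$ at $\pm\infty$ and $S(f^{(n)})=n$ for all $n$. A measure $f$ is *weakly bell-shaped* if every $f*G_t$ is bell-shaped. Hirschman [Hi] proved Schoenberg's conjecture that no bell-shaped function has compact support.

Kwaśnicki [K1] (sufficiency) and Kwaśnicki and Simon [KS] (necessity) proved that the weakly bell-shaped functions are exactly the convolutions $h*g$ of the following kind. The factor $h$ is a Pólya frequency function. The factor $g\ne0$ is a locally finite non-negative measure such that $g(x)$ and $g(-x)$ are CM and tend to $0$. Equivalently, subject to a regularity condition at $\xi=0$,
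$$\hat f=e^{az^2+bz+c}X[\varphi],\tag{1}$$
where $a\geq 0$, $s\varphi(s)\ge0$, and $\varphi-k$ changes sign at most once for each $k\in\mathbb Z$.

Later work gives discrete analogues [KW1, KW2] and relates bell-shaped functions to Poisson kernels [K2, K3]. These results concern the extremal case of exactly $n$ sign changes. I know of no earlier classification that allows extra sign changes.

### New results

For a real smooth $f\not\equiv0$ that tends to $0$ at $\pm\infty$, define the **excess**
$$\kappa(f)=\sup_{n\ge0}\big(S(f^{(n)})-n\big).$$
More generally, let $\mathcal D_0$ be the set of non-zero real tempered distributions $f$ such that every $f*G_t$ tends to $0$ at $\pm\infty$. For these, put $\kappa(f)=\sup_t\kappa(f*G_t)$. The two definitions agree (Section 2), and $\kappa(f)=0$ means that $f$ or $-f$ is weakly bell-shaped.

We need three further notions.

* $\mathcal P$ is the class of holomorphic $N\not\equiv0$ on $\mathbb H$ with $\operatorname{Im}N\ge0$ (Pick functions).
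* A non-zero real polynomial is *admissible* if it changes sign nowhere, except possibly at $0$.
* $\mathcal A_d$ is the class of non-zero real distributions $g$ with two properties. First, off the origin $g$ is a function, and each of $g(x)$, $g(-x)$ is, up to sign, a CM function tending to $0$. Second, $x^dg$ is a measure of one sign, possibly zero.

**Theorem 1.** *Let $f\in\mathcal D_0$ and $m\in\{0,1,2,\dots\}$. The following are equivalent.*

*(a) $\kappa(f)\le m$.*

*(b) $f=h*g$, where $h$ is a Pólya frequency function and $g\in\mathcal A_d$ for some $d\le m$.*

*(c) On $(0,\infty)$ we have $\hat f(\xi)=L(i\xi)$, where*
$$L(z)=\frac{P(z)N(z)}{zE(z)},\qquad N\in\mathcal P,\quad E\in\mathcal E,\quad P\text{ admissible},\quad\deg P\le m .$$

*Moreover, every convolution as in (b) belongs to $\mathcal D_0$.*

The excess can be computed exactly. A *step function* will mean an integer-valued function $\ell$ with locally finitely many jumps $\Delta\ell(s)=\ell(s+)-\ell(s-)$. With $x^\pm=\max(\pm x,0)$, let
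$$\iota(\varphi)=\inf_\ell\Big\{(1-\Delta\ell(0))^++\sum_{s\ne0}2\big\lceil\tfrac12(\Delta\ell(s))^-\big\rceil\Big\}.$$
The infimum is over step functions with $\ell\le\varphi\le\ell+1$ almost everywhere, and $\inf\emptyset=\infty$.

**Theorem 2.** *A distribution $f\in\mathcal D_0$ has finite excess if and only if, on $(0,\infty)$,*
$$\hat f=Q(z)\,e^{az^2+bz}X[\varphi](z),\tag{2}$$
*where $Q$ is a real polynomial without real zeros, $a\ge0$, $b\in\mathbb R$ and $\iota(\varphi)<\infty$. In that case*
$$\kappa(f)=\deg Q+\iota(\varphi).$$

For example, let $\hat f=|\xi|^\beta e^{-|\xi|^\gamma}$ with $\beta\ge0$ and $0<\gamma<2$, so that $f$ is a fractional Laplacian of a stable density. Then $\varphi(s)=\operatorname{sgn}(s)\big(\pi^{-1}\sin(\pi\gamma/2)|s|^\gamma-\beta/2\big)$, and $\kappa(f)=2\lceil\beta/2\rceil$.

If $f$ is the Cauchy density and $1/p\notin\pi\mathbb Z$, the formula gives $\kappa(f+pf')=2$. So admissibility cannot be dropped from (c).

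Next, let $f$ be bell-shaped, with $a$ and $\varphi$ as in (1). Let $x_{n,1}>\dots>x_{n,n}$ be the points where $f^{(n)}$ changes sign. It is shown in [KS, Proposition 1.10] that the measures
$$\mu_n=\sum_{k=1}^n(x_{n,k}/n)^2\,\delta_{x_{n,k}/n}$$
form a relatively compact sequence. They are known to converge when $\varphi$ crosses each non-zero integer level at no more than one point. Convergence in general is conjectured in [KS, Remark 1.11]. For $k\ge1$ put
$$A_k=\operatorname{ess\,sup}\{s:\varphi(s)<k\},\qquad B_k=\operatorname{ess\,inf}\{s:\varphi(s)>k\},\qquad\lambda_k=\frac{\log B_k-\log A_k}{B_k-A_k}.$$
We set $\lambda_k=1/A_k$ if $A_k=B_k$, and $\lambda_k=0$ if $B_k=\infty$. Define $-\lambda_{-k}$ in the same way from $f(-x)$.

**Theorem 3.** *For every bell-shaped $f$ and every $k\ge1$, we have $x_{n,k}^+/n\to\lambda_k$. The measures $\mu_n$ converge weakly to $2a\delta_0+\sum_{k\ne0}\lambda_k^2\delta_{\lambda_k}$.*

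The last two results concern unbounded excess.

**Theorem 4.** *Let $f$ be real and smooth, tend to $0$ at $\pm\infty$, and satisfy $S(f^{(n)})=n+o(n)$. Then $\hat f$ extends holomorphically from $(0,\infty)$ to $\{\operatorname{Re}\xi>0\}$. For each $\varepsilon>0$, the conclusion fails for some positive Schwartz function with $S(f^{(n)})\le(1+\varepsilon)n+2$.*

**Theorem 5.** *Every non-zero real $f\in C_c^\infty(\mathbb R)$ satisfies $\liminf S(f^{(n)})/n\ge2$. The function $e^{-1/(1-x^2)}\mathbf 1_{|x|<1}$ satisfies $S(f^{(n)})\le2n-1$ for all $n\ge1$.*

Multiplying $f^{(n)}$ by a polynomial with the same sign changes is Hirschman's idea. The approximants in Proposition 9 are a variant of the Post approximants of [KS]. Extra sign changes are handled by the factorisation of generalised Nevanlinna functions [DHS, DLLS], and we prove the case we need. The proof of Theorem 1 does not assume the case $m=0$.

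## 2. Preliminaries

We use these classical facts about Pick functions [Do].

* Each $N\in\mathcal P$ is zero-free, has finite vertical boundary limits almost everywhere, and has a representation
$$N(z)=\alpha z+\beta+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\rho(dt),\qquad\alpha\ge0,\quad\beta\in\mathbb R,\quad\rho\ge0,\quad\int\frac{\rho(dt)}{1+t^2}<\infty.\tag{3}$$
* Both $N$ and $-1/N$ belong to $\mathcal P$, and
$$|N(z)|^{\pm1}\le C(1+|z|^2)/\operatorname{Im}z.\tag{4}$$
* For $z_1\in\mathbb H$, the set $\{N\in\mathcal P:|N(z_1)|=1\}$ is compact under locally uniform convergence.

We also use two facts about $\mathcal E$ [HW].

* A non-zero locally uniform limit of real multiples of members of $\mathcal E$ has the form $cz^rE(z)$, with $c\in\mathbb R$, $r\in\{0,1,\dots\}$ and $E\in\mathcal E$ (Laguerre–Pólya).
* A Pólya frequency function $h$ has exponentially decaying tails, and $S(h*u)\le S(u)$ for bounded continuous $u$ (Schoenberg).

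By Rolle's theorem, $S(u)\le S((D-\lambda)u)+1$ for real $\lambda$. If $S(u)<\infty$, there is a polynomial $q$ of degree $S(u)$ with only real zeros such that $qu\ge0$.

**Lemma 6.** *Let $f\not\equiv0$ be smooth and tend to $0$ at $\pm\infty$, and let all $S(f^{(n)})$ be finite. Then each $f^{(n)}$ with $n\ge1$ is integrable and tends to $0$ at $\pm\infty$. Moreover, $S(f^{(n)})-n$ is non-decreasing.*

*Proof.* Near each end of the line, $f^{(n+1)}$ is monotone and of one sign. So if $f^{(n)}$ tends to $0$, then $f^{(n+1)}$ is integrable and tends to $0$. The last claim is Rolle's theorem, with the zeros at $\pm\infty$ included. ∎

In this situation $\widehat{f'}$ is continuous and rapidly decreasing, and $\widehat{f'}(0)=0$. Also $S(f^{(n)}*G_t)\le S(f^{(n)})$. Conversely, for any bounded smooth $f$ we have $(f*G_t)^{(n)}\to f^{(n)}$ pointwise as $t\to0$, and $S$ is lower semicontinuous under pointwise limits. Hence the two definitions of $\kappa$ agree.

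**Lemma 7.** *Let $T$ be a real tempered distribution, and let $q\not\equiv0$ be a real polynomial with only real zeros. If $qT\ge0$, then $S(T*G_t)\le\deg q$.*

*Proof.* The function $U(y)=\langle T,e^{xy-x^2/4t}\rangle$ has the same sign as $T*G_t(2ty)$, and $q(d/dy)U\ge0$. Apply Rolle's theorem once for each linear factor of $q$. ∎

## 3. Proof of Theorem 1

### 3.1. (a) implies (c)

**Lemma 8.** *Let $u\not\equiv0$ be real, continuous and integrable. Let $q\not\equiv0$ be a real polynomial with $qu\ge0$. Then*
$$M(w):=q(w)\int\frac{u(x)}{x-w}\,dx=R(w)N(w),\qquad w\in\mathbb H,$$
*where $N\in\mathcal P$ and $R$ is a non-zero polynomial that is non-negative on $\mathbb R$.*

*Proof.* By Stieltjes inversion, $M\not\equiv0$. Replacing the integral by Riemann sums gives non-zero real rational functions $M_j$ that converge to $M$ pointwise. Their poles are real and simple, with negative residues.

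Let $R_j$ be the monic polynomial with the following zeros.

* It has all non-real zeros of $M_j$, with the same multiplicities.
* At a real zero $x_0$ of $M_j$, write $M_j(w)\sim c(w-x_0)^r$. Then $R_j$ vanishes there to order $r$ if $r$ is even, to order $r-1$ if $r$ is odd and $c>0$, and to order $r+1$ if $r$ is odd and $c<0$.

Then $R_j\ge0$ on $\mathbb R$. The quotient $N_j=M_j/R_j$ has only real simple zeros and poles. Its sign changes from $-$ to $+$ at each zero and from $+$ to $-$ at each pole, so zeros and poles alternate. Hence a branch of $\arg N_j$ is a bounded harmonic function on $\mathbb H$ with boundary values in $\{0,\pi\}$, and $N_j\in\mathcal P$.

Since $M_j(w)=O(|w|^{\deg q-1})$ at infinity, (4) gives $\deg R_j\le\deg q$. Rescale the two factors by positive constants so that $|N_j(i)|=1$. Along a subsequence, $N_j\to N\in\mathcal P$. The polynomials $R_j$ have bounded degree and converge to $M/N$ on $\mathbb H$. So $M/N$ is a non-negative polynomial. ∎

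Let $\mathcal F_m$ be the class of functions $PN/E$ with $P,N,E$ as in (c).

**Proposition 9.** *Let $f$ be as in Lemma 6, let $n\ge1$, and write $S(f^{(n)})=n+d_n$. Then*
$$\Psi_n(z)=\int f'(x)\,(1+xz/n)^{-n}\,dx,\qquad z\in\mathbb H,$$
*belongs to $\mathcal F_{d_n}$. The denominator can be taken to be $E_n(z)=\prod_j(1+x_{n,j}z/n)$, where the $x_{n,j}$ are the sign changes of $f^{(n)}$. Moreover, $\Psi_n(i\xi)\to\widehat{f'}(\xi)$ locally uniformly in $\xi>0$.*

*Proof.* Since $|1+ix\xi/n|\ge1$, dominated convergence gives the last claim. It also gives $\Psi_n(i\xi)\to\int f'=0$ as $\xi\to0$.

Put $K(w)=\int f'(x)(x-w)^{-1}dx$. Integration by parts and differentiation under the integral give
$$K^{(n-1)}(w)=\int\frac{f^{(n)}(x)}{x-w}\,dx,\qquad K^{(n-1)}(-n/z)=(n-1)!\,(z/n)^n\,\Psi_n(z).\tag{5}$$
In particular, $K^{(n-1)}(iy)=o(y^{-n})$ as $y\to\infty$.

Choose $q(w)=\pm\prod_j(w-x_{n,j})$ with $qf^{(n)}\ge0$. By Lemma 8, $qK^{(n-1)}=RN$. At $w=iy$ the left side is $o(y^{d_n})$, whereas $|N(iy)|\ge c/y$ for large $y$. Hence $\deg R\le d_n$.

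Since $q(-n/z)=\pm(-n/z)^{n+d_n}E_n(z)$, formula (5) gives
$$\Psi_n(z)=\gamma_n\,z^{d_n}R(-n/z)\,\frac{N(-n/z)}{E_n(z)},\qquad\gamma_n\in\mathbb R\setminus\{0\}.\tag{6}$$
The function $z^{d_n}R(-n/z)$ is an admissible polynomial of degree at most $d_n$, and $N(-n/z)$ belongs to $\mathcal P$. ∎

If $f$ is bell-shaped, the sign in $q$ is $(-1)^n$, so $\gamma_n>0$.

**Lemma 10.** *Let $\Psi_n=P_nN_n/E_n\in\mathcal F_m$. Suppose that $\Psi_n(i\xi)\to\psi(\xi)$ locally uniformly on $(0,\infty)$, where $\psi\not\equiv0$ and $\psi(0+)=0$. Then $\psi(\xi)=(PN/E)(i\xi)$ for some $PN/E\in\mathcal F_m$.*

*If all $P_n$ are positive constants, we may take $P=1$, and $E_n\to E$ locally uniformly in $\mathbb C$ along a subsequence.*

*Proof.* Rescale so that $\Psi_n=P_nN_n/(c_nE_n)$, where $c_n>0$, $|N_n(i)|=1$, and the coefficient vector of $P_n$ has norm $1$. Pass to a subsequence along which $P_n\to P$ and $N_n\to N$. Then $P$ is admissible and $N\in\mathcal P$.

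Choose an interval $J=[\xi_1,\xi_2]\subset(0,\infty)$ on which $\psi(\xi)P(i\xi)\ne0$. On $J$, the functions $c_nE_n(i\xi)$ converge uniformly to a zero-free function. So the increments of their logarithms converge. Thus the integrals $\int_JW_n(i\xi)\,d\xi$ are bounded, where
$$W_n=-\frac{E_n'}{E_n}=2a_nz-b_n+\sum_j\frac{\alpha_{n,j}^2z}{1+\alpha_{n,j}z}\in\mathcal P\cup\{0\}.$$

Put $z_1=i\xi_1$. If $W_n(z_1)$ were unbounded, a subsequence of $W_n/|W_n(z_1)|$ would converge to some $W\in\mathcal P$ with $\int_JW(i\xi)\,d\xi=0$. This is impossible, because either $\operatorname{Im}W>0$ or $W$ is a non-zero constant. So $W_n(z_1)$ is bounded.

Apply $|1+u|\le\exp(\operatorname{Re}u+|u|^2/2)$ to each $u=\alpha_{n,j}(z-z_1)/(1+\alpha_{n,j}z_1)$. This gives
$$\Big|\frac{E_n(z)}{E_n(z_1)}\Big|\le\exp\Big(|W_n(z_1)|\,|z-z_1|+\frac{\operatorname{Im}W_n(z_1)}{2\xi_1}|z-z_1|^2\Big),\qquad z\in\mathbb C .$$
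So a subsequence of $c_nE_n$ converges locally uniformly. The limit does not vanish at $z_1$, so it equals $cz^rE$ with $c\ne0$ and $E\in\mathcal E$. Therefore $\psi=PN/(cz^rE)$.

By (4), $|N(i\xi)|\ge c'\xi$ for small $\xi$. Since $\psi(0+)=0$, the polynomial $P$ vanishes at $0$ to order at least $r$. Replace $P$ by the admissible polynomial $P/(cz^r)$.

If the $P_n$ are positive constants, then $r=0$ and $c=\lim c_n>0$, which gives the last claim. ∎

Now assume (a). Proposition 9 and Lemma 10, applied to $f*G_t$, show that $e^{-t\xi^2}\widehat{f'}(\xi)$ is given on $(0,\infty)$ by a member of $\mathcal F_m$. By Lemma 6, $\widehat{f'}$ is continuous and vanishes at $0$. It is not identically zero on $(0,\infty)$, because $f$ is real and non-constant. A second application of Lemma 10, as $t\to0$, gives (c).

### 3.2. (c) implies (b)

Let $d=\deg P$ and let $p$ be the leading coefficient of $P$. Replacing $f$ by $-f$ if necessary, assume $(-1)^dp>0$. Then
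$$P\ge0\ \text{ on }(-\infty,0),\qquad(-1)^dP\ge0\ \text{ on }(0,\infty).\tag{7}$$
Use (3) to define $N$ on $\mathbb C\setminus\mathbb R$. Split it as $N=N_0+N_1$, where
$$N_0(z)=\beta'+\int_{|t|\le1}\frac{\rho(dt)}{t-z},\qquad N_1(z)=\alpha z+\int_{|t|>1}\frac{z\,\rho(dt)}{t(t-z)}.$$

For $t\ne0$ let $e_t(x)=\operatorname{sgn}(t)e^{tx}\mathbf 1_{tx<0}$. Its Fourier transform is $1/(t-z)$, and $\|x^je_t\|_1=j!\,|t|^{-j-1}$. The difference $P(D)e_t-P(t)e_t$ is a combination of the $\delta_0^{(j)}$ with $j<d$, so it is annihilated by $x^d$.

The distribution
$$g_1=P(D)\Big(\alpha\delta_0+\int_{|t|>1}t^{-1}e_t\,\rho(dt)\Big)$$
has Fourier transform $PN_1/z$, and
$$x^dg_1=(-1)^dp\,d!\,\alpha\,\delta_0+\int_{|t|>1}t^{-1}P(t)\,x^de_t\,\rho(dt).\tag{8}$$
Both integrals converge in $L^1$.

Next, $zN_0$ is the Fourier transform of
$$\beta'\delta_0'-\rho([-1,1])\delta_0+\int_{0<|t|\le1}te_t\,\rho(dt).$$
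Let $\gamma$ be a real second primitive of this distribution, and put $g_0=P(D)\gamma$. The function $\gamma$ is smooth up to the origin on each half-line, and its derivatives of positive order are bounded there. Hence $x^dg_0$ is a locally bounded function.

Put $g=g_0+g_1$. It is the sum of a compactly supported distribution and a function of at most linear growth. Let $h$ be the Pólya frequency function with $\hat h=1/E$. The Fourier transforms of $h*g$ and $f$ agree off the origin, so $h*g-f$ is a polynomial. Its convolution with $G_1$ grows at most linearly, so it is affine. After subtracting an affine function from $g$, we have $f=h*g$.

Off the origin,
$$g''=\int_{t\ne0}tP(t)\,e_t\,\rho(dt).$$
By (7), the functions $g''(x)$ and $(-1)^dg''(-x)$ are CM. In particular, $g$ has limits in $[-\infty,\infty]$ at $\pm\infty$. Since $h*G_1$ is a positive Schwartz function with integral $1$, the function $f*G_1$ has the same limits. So these limits are zero.

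A convex function on $(0,\infty)$ that tends to $0$ is non-negative and non-increasing. Therefore $g(x)$ and $(-1)^dg(-x)$ are CM, and $x^dg\ge0$ off the origin. By (8), $x^dg$ is a locally integrable function plus a non-negative atom at $0$. Thus $g\in\mathcal A_d$.

### 3.3. (b) implies (a)

We first show that $g\in\mathcal A_d$ implies $g'\in\mathcal A_{d+1}$. Only the condition on $x^{d+1}g'$ needs proof. We may assume that $x^dg=v\,dx+\alpha\delta_0$, where $v\ge0$ is locally integrable and $\alpha\ge0$.

On each half-line, $|g|$ is a non-increasing function of $|x|$. This has two consequences:

* $|x|v(x)\le(d+1)\big|\int_0^xv\big|$, which tends to $0$ as $x\to0$;
* the function $w=x^{d+1}g'$, defined off the origin, is non-positive.

Off the origin, $(xv)'=(d+1)v+w$. Hence $w$ is locally integrable and $xv$ is locally absolutely continuous on $\mathbb R$. As distributions,
$$x^{d+1}g'=(xv)'-(d+1)x^dg=w\,dx-(d+1)\alpha\delta_0\le0.$$

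By induction, $x^{n+d}g^{(n)}$ is a measure of one sign. Lemma 7 gives $S(g^{(n)}*G_t)\le n+d$. Each $g^{(n)}*G_t$ tends to $0$ at $\pm\infty$. Convolution with $h$ preserves both properties. Finally, $h*g\ne0$, because $\hat h$ is smooth and zero-free. So $h*g\in\mathcal D_0$ and $\kappa(h*g)\le d$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Write $\doteq$ for equality up to a factor $ce^{bz}$ with real $b$ and real $c\ne0$. We have $X[\varphi_1+\varphi_2]=X[\varphi_1]X[\varphi_2]$, and the following facts (compare [KS, Propositions 1.7 and 1.8]).

1. $X[1]\doteq1$ and $X[\mathbf 1_{(s,\infty)}]\doteq1/(z+s)$.
2. Up to $\doteq$, the functions $1/E$ with $E\in\mathcal E$ are exactly the functions $e^{az^2}X[\ell]$, where $a\ge0$ and $\ell$ is a non-decreasing step function with no jump at $0$.
3. Up to $\doteq$, the members of $\mathcal P$ are exactly the functions $X[\chi]$ with $-1\le\chi\le0$. Here $\chi(s)=-\pi^{-1}\arg N(-s+i0)$.

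The first two follow by direct integration. The third is (3) applied to $\log N$.

Suppose that $\kappa(f)=m<\infty$. In (c), write $P=Q\prod_s(z+s)^{r_s}$, where $Q$ has no real zeros and $r_s$ is even for $s\ne0$. The three facts give (2) with $\varphi=\ell+1+\chi$, where $\Delta\ell(0)=1-r_0$ and $\Delta\ell(s)\ge-r_s$ for $s\ne0$. Hence $\deg Q+\iota(\varphi)\le\deg P\le m$.

Conversely, assume (2). Choose $\ell$ attaining $\iota(\varphi)$, and let $r_s$ be the term corresponding to $s$ in the definition of $\iota$. Then $\ell+\sum r_s\mathbf 1_{(s,\infty)}$ is non-decreasing and has a jump $j\ge1$ at $0$. Therefore
$$\hat f=\frac{PN}{z^jE},\qquad P=c\,Q\prod_s(z+s)^{r_s}.$$
The polynomial $P$ is admissible, of degree $\deg Q+\iota(\varphi)$.

We claim that $j=1$. By Theorem 1, $f^{(j-1)}$ has finite excess. So Lemma 6 applies to $f*G_1$, and $\widehat{f'}(0+)=0$. If $j\ge2$, then $r_0=0$ and $P(0)\ne0$. By (4), $|\widehat{f'}|$ would then be bounded away from zero near $0$, a contradiction. So $j=1$, and Theorem 1 gives $\kappa(f)\le\deg Q+\iota(\varphi)$.

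It remains to check that $\deg Q+\iota(\varphi)$ depends only on $f$. The zeros of the holomorphic extension $L$ determine $Q$ up to a real factor. The boundary values of $\arg(L/Q)$ then determine $\varphi$ almost everywhere up to an additive integer, which does not affect $\iota$. ∎

## 5. Proof of Theorem 3

Let $L$ be the right side of (1), and put $A_0=0$. The level-crossing condition gives $A_k\le B_k\le A_{k+1}$. Also $A_1>0$. Otherwise $\varphi\ge1$ almost everywhere on $(0,\infty)$, and (1) would give $|\hat f(\xi)|\ge c/\xi$ near $0$, contradicting $\widehat{f'}(0)=0$.

Consider a factorisation $L=N/(zE)$. Let $-s_1\ge-s_2\ge\cdots$ be the negative zeros of $E$, with $s_k=\infty$ if there are fewer than $k$. By Section 4 and the normalisation $s\varphi(s)\ge0$,
$$\varphi(s)=\#\{k:s_k<s\}+1-\pi^{-1}\arg N(-s+i0)\quad\text{for a.e. }s>0.\tag{9}$$
So $s_k\in[A_k,B_k]$. Conversely, by Section 4, every choice of $s_k\in[A_k,B_k]$ occurs in some factorisation.

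**Step 1: limit points.** By (6) and Lemma 10, every subsequence of the polynomials $E_n=\prod_j(1+x_{n,j}z/n)$ has a further subsequence converging to such an $E$. By Hurwitz's theorem, all limit points of $x_{n,k}^+/n$ lie in $[1/B_k,1/A_k]$.

Write $A=A_k$ and $B=B_k$. We may now assume $A<B$. Fix $x\in(1/B,1/A)$. For large $n$ we have $x_{n,k+1}<nx<x_{n,k-1}$, where $x_{n,0}=\infty$. Therefore, for large $n$,
$$(-1)^{n+k-1}f^{(n)}(nx)>0\ \Rightarrow\ x_{n,k}<nx,\qquad(-1)^{n+k}f^{(n)}(nx)>0\ \Rightarrow\ x_{n,k}>nx.\tag{10}$$

**Step 2: reductions.** Let $\tau\in\{A,B\}$ be finite, and put $\tilde f=f'+\tau f$. The corresponding function is $\tilde\varphi=\varphi-\mathbf 1_{(\tau,\infty)}$. Since $s_k=\tau$ is an allowed choice, $\kappa(\tilde f)=0$. As $\tilde f>0$ at the maximum of $f$, the function $\tilde f$ is bell-shaped. Rolle's theorem for $e^{\tau y}f^{(n)}(y)$ gives
$$x_{n,j+1}<\tilde x_{n,j}<x_{n,j},\qquad\text{where }x_{n,n+1}=-\infty.$$

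If $A_{k-1}=A$, take $\tau=A$. Then $(\tilde A_{k-1},\tilde B_{k-1})=(A,B)$ and $x_{n,k}<\tilde x_{n,k-1}$. Repeating this, we may assume $A_{k-1}<A$ when proving the **upper bound** $\limsup x_{n,k}^+/n\le\lambda_k$.

The **lower bound** $\liminf x_{n,k}^+/n\ge\lambda_k$ is trivial if $B=\infty$. If $B_{k+1}=B<\infty$, take $\tau=B$. Then $\tilde A_k=A$, $\tilde B_j=B_{j+1}$ for $j\ge k$, and $x_{n,k}>\tilde x_{n,k}$. Only finitely many $B_j$ equal $B$. So for the lower bound we may assume $B<B_{k+1}$.

**Step 3: decay of $L$.** Let $\eta=x/2$ and
$$\Omega=\{-r+iy:\ r\ge0,\ y\ge(1+2r)e^{\eta r}\}.$$
We claim that $L=O(y^{-M})$ in $\Omega$ for every $M$.

Consider a factor $F(z)=(1+\alpha z)e^{-\alpha z}$ of $E$, with $\alpha\ne0$. In $\Omega$ we have $e^r\le y^{1/\eta}$, so $|F|\ge|\alpha|y^{1-|\alpha|/\eta}$. If $|\alpha|\le\eta$, then also $|F|\ge1$. Indeed, writing $\alpha z=u+iv$, we have $|v|\ge2|u|e^{|u|}$, and hence
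$$|1+\alpha z|^2\ge1+2u+4u^2e^{2|u|}\ge e^{2u}.$$
Furthermore, $|e^{-az^2+bz}|\ge e^{3ay^2/4}y^{-|b|/\eta}$ in $\Omega$.

Since $\widehat{f'}$ decreases rapidly, (4) shows that either $a>0$ or $E$ has infinitely many zeros. In both cases the bounds above show that $|E|$ grows faster than every power of $y$ in $\Omega$. The claim follows from (4).

**Step 4: an asymptotic formula.** Take $j=k-1$ for the upper bound and $j=k$ for the lower bound. Use a factorisation with $s_i=A_i$ for $i\le j$ and $s_i=B_i$ for $i>j$. Then $(-1)^jE(-s)>0$ on $I=(A_j,B_{j+1})$. With $\rho$ from (3), define a non-negative measure on $I$ by
$$\sigma(ds)=\frac{\rho(-ds)}{s\,|E(-s)|}.$$

Let $\omega(s)=se^{-xs}$, with $\omega(\infty)=0$. This function increases up to $s=1/x$ and then decreases. Choose $A',B'\in I$ with $A'<1/x<B'$ such that $N$ has finite vertical limits at $-A'$ and $-B'$. Almost every choice has this property. We claim that, for every $\theta>\max(\omega(A'),\omega(B'))$,
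$$(-1)^{n+j}f^{(n)}(nx)=\int_{[A',B']}\omega^n\,d\sigma+O(\theta^n).\tag{11}$$

By Fourier inversion,
$$f^{(n)}(nx)=\frac1\pi\operatorname{Im}\int_0^{i\infty}(ze^{xz})^nL(z)\,dz .$$
By Step 3, we may replace the path by the following three pieces:

* the polygonal line through $0,\ i\varepsilon,\ -A'+i\varepsilon,\ -A'$;
* the polygonal line through $-A',\ -A'+i\varepsilon,\ -B'+i\varepsilon,\ -B'$;
* the polygonal line through $-B',\ -B'+i\varepsilon,\ -R+i\varepsilon$, continued vertically to $\partial\Omega$ and then along $\partial\Omega$ with $r\to\infty$.

Fix $R$ large and then $\varepsilon$ small, so that $|ze^{xz}|\le\theta$ on the first and third pieces. This is possible because $|ze^{xz}|\le(1+3r)e^{-xr/2}$ on the part of the path where $r=-\operatorname{Re}z\ge R$. The function $zL(z)$ is integrable along these two pieces, so they contribute $O(\theta^n)$.

On the second piece the integrand is $N(z)$ times $z^{n-1}e^{nxz}/E(z)$. The latter function is holomorphic near $[-B',-A']$ and real on it. By Stieltjes inversion, this piece contributes
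$$-\int_{[-B',-A']}\frac{t^{n-1}e^{nxt}}{E(t)}\,\rho(dt)=(-1)^{n+j}\int_{[A',B']}\omega^n\,d\sigma .$$
This proves (11).

**Step 5: the two bounds.** Note that $\omega(A)-\omega(B)$ has the same sign as $x-\lambda_k$.

For the upper bound, let $\lambda_k<x<1/A$. By Step 2, $A\in I$. We claim that $A\in\operatorname{supp}\sigma$. Otherwise $N$ is analytic, real and non-decreasing on an interval around $-A$. Since $\varphi=k$ on $(A,B)$, formula (9) shows that $N>0$ just to the left of $-A$. So $N>0$ just to the right as well. Then $\varphi=k$ just to the left of $A$, contradicting the definition of $A$.

Choose $A'<A$, and choose $B'<B$ with $\omega(B')<\omega(A)$. We may then take $\theta<\omega(A)$, and the integral in (11) dominates the error term. By (10), $x_{n,k}<nx$ for large $n$.

For the lower bound, let $1/B<x<\lambda_k$. By Step 2, $B\in I$. If $B\notin\operatorname{supp}\sigma$, then (9) shows that $N<0$ just to the right of $-B$, and hence also just to the left. This gives $\varphi=k$ just to the right of $B$, a contradiction. So $B\in\operatorname{supp}\sigma$.

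Choose $B'>B$, choose $A'>A$ with $\omega(A')<\omega(B)$, and take $\theta<\omega(B)$. By (10) and (11), $x_{n,k}>nx$ for large $n$.

Thus $x_{n,k}^+/n\to\lambda_k$. Applying this to $f(-x)$ handles the negative zeros.

**Step 6: the measures.** Every limit point $E$ of $(E_n)$ now has the non-zero $\lambda_k$ as its parameters $\alpha_j$. Its Gaussian parameter is $a=-\lim_{\xi\to\infty}\xi^{-2}\log|\hat f(\xi)|$. Comparing Taylor coefficients of $\log E_n$ and $\log E$ at $0$ gives
$$\sum_j(x_{n,j}/n)^p\longrightarrow2a\,\mathbf 1_{p=2}+\sum_{k\ne0}\lambda_k^p,\qquad p=2,3,\dots$$
The $\mu_n$ have uniformly bounded supports, so convergence of their moments implies weak convergence. ∎

## 6. Proof of Theorem 4

By Rolle's theorem all $S(f^{(n)})$ are finite, so Proposition 9 applies with $d_n=o(n)$.

**Step 1: a subexponential bound.** We use the following theorem [Hö, Theorem 4.1.9]. Suppose that subharmonic functions $v_n$ on a domain are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along it, $\limsup\sup_Yv_n\le\sup_Yv$ for every compact set $Y$.

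Let $v_n=n^{-1}\log|\Psi_n|$ on $\mathbb H$, and let $V(z)=\log(|z|/\operatorname{Im}z)$. Since $|1+tz|\ge\operatorname{Im}z/|z|$ for real $t$, we have $v_n\le V+o(1)$. Also $v_n(i\xi)\to0$ on an interval $J\subset(0,\infty)$ where $\widehat{f'}\ne0$.

Let $v$ be a subsequential limit. By Proposition 9, $\Psi_n$ has $o(n)$ zeros in $\mathbb H$, so $v$ is harmonic. It satisfies $v\le V$ in $\mathbb H$ and $v\ge0$ on $iJ$. Both $V$ and $\nabla V$ vanish on $iJ$, hence so do $v$ and $\nabla v$. Therefore $v\equiv0$.

It follows that $|\Psi_n|\le e^{o(n)}$ locally uniformly in $\mathbb H$. By (5) and Stirling's formula, for each fixed $w\in\mathbb H$,
$$|K^{(n)}(\zeta)|\le(e|w|)^{-n}e^{o(n)},\qquad\zeta\in[nw,(n+1)w].\tag{12}$$

**Step 2: continuation.** We have $K(\zeta)=i\int_0^\infty\widehat{f'}(\xi)e^{i\xi\zeta}d\xi$. Put
$$H(z)=i\int_0^\infty\frac{\widehat{f'}(\xi)}{z-i\xi}\,d\xi,\qquad z\notin i[0,\infty).$$
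If $\operatorname{Re}(zw)>0$, Fubini's theorem gives $H(z)=\int_0^{\infty w}K(\zeta)e^{-z\zeta}d\zeta$. Integrate by parts once beyond $w$, once more beyond $2w$, and so on. This yields
$$H(z)=\sum_{n\ge0}\Big(z^{-n}\int_{nw}^{(n+1)w}K^{(n)}(\zeta)e^{-z\zeta}d\zeta+z^{-n-1}K^{(n)}((n+1)w)\,e^{-(n+1)zw}\Big),\tag{13}$$
provided that the remainder $z^{-n}\int_{nw}^{\infty w}K^{(n)}(\zeta)e^{-z\zeta}d\zeta$ tends to $0$. It does so when $|z|\operatorname{Im}w>1$, because $|K^{(n)}(\zeta)|\le n!\,\|f'\|_1(\operatorname{Im}\zeta)^{-n-1}$.

By (12), the series converges locally uniformly wherever $zw$ lies in
$$U=\{u:|ue^{1+u}|>1\}.$$
The set $U\cap\{\operatorname{Re}u>0\}$ is connected, so (13) holds throughout the corresponding set of $z$.

The set $U$ contains the unit circle except the point $-1$. So for each $\vartheta<\pi$ it contains a thin annular sector $\{|\log|u||<\delta,\ |\arg u|<\vartheta\}$. Fix $\arg w$ and let $|w|$ vary. The corresponding sectors in the $z$-plane cover $\{|\arg(zw)|<\vartheta\}$. Each overlap of two of them is connected and meets $\{\operatorname{Re}(zw)>0\}$, so the continuations agree. Hence $H$ continues from that half-plane to $\{|\arg(zw)|<\pi\}$.

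Letting $\arg w\to0$ continues $H$ from the first quadrant to a holomorphic function $H_+$ on $\mathbb H$. Letting $\arg w\to\pi$ continues it from the second quadrant to a holomorphic function $H_-$ on $\mathbb H$. By the Plemelj formula,
$$H_+(i\xi)-H_-(i\xi)=2\pi i\,\widehat{f'}(\xi).$$
Dividing by $i\xi$ gives the required extension of $\hat f$.

**Step 3: sharpness.** For $0<\varepsilon<1$, let
$$g=(2e^{-x}+e^{-2x}\cos\varepsilon x)\mathbf 1_{x>0},\qquad f=g*G_1 .$$
The continuation of $\hat f$ has a pole at $z=-2+i\varepsilon\in\mathbb H$. For $x>0$,
$$(-1)^ne^{2x}g^{(n)}(x)=2e^x+\operatorname{Re}\big((2-i\varepsilon)^ne^{i\varepsilon x}\big).$$
This function is positive for $x\ge n$. Applying $D-1$ turns it into a sinusoid of frequency $\varepsilon$, so it has at most $\varepsilon n/\pi+2$ zeros in $(0,n)$. The distribution $x^ng^{(n)}$ is a function that vanishes for $x<0$. Lemma 7 now gives $S(f^{(n)})\le n+\varepsilon n/\pi+2$. ∎

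## 7. Proof of Theorem 5

We show that every neighbourhood of either endpoint of the support contains at least $(1-o(1))n$ sign changes of $f^{(n)}$. After an affine change of variable, $0=\min\operatorname{supp}f$ and we count sign changes in $[0,1]$.

Suppose that, for some $\theta<1$ and infinitely many $n$, there are at most $\theta n$ of them. Then $f$ has finitely many sign changes in $[0,1]$, so it has one sign near $0$. Hence, for each $y>0$,
$$\Big|\int_0^1\frac{f(x)}{(x+y)^{n+1}}\,dx\Big|^{1/n}\longrightarrow\frac1y.\tag{14}$$

For these $n$, let $q(x)=\pm(1-x)^n\prod_j(x-x_j)$, where the $x_j$ are the sign changes in $[0,1]$ and $qf^{(n)}\ge0$ there. For $0<y<1$ write
$$\frac{q(x)}{x+y}=\frac{q(-y)}{x+y}+q_1(x).$$
The polynomials $q$ and $q_1$ are bounded by $16^n$ on the complex circle $|x|=3$. By Cauchy's estimate, their $n$-th derivatives are bounded by $8^nn!$ on $[0,1]$.

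Integrate by parts $n$ times. There are no boundary terms, because $f$ is flat at $0$ and $q$ vanishes to order $n$ at $1$. We obtain
$$0\le\int_0^1\frac{qf^{(n)}}{x+y}\,dx\le\frac1y\int_0^1qf^{(n)}\,dx\le\frac{8^nn!\,\|f\|_\infty}y$$
and
$$\int_0^1\frac{qf^{(n)}}{x+y}\,dx=n!\,q(-y)\int_0^1\frac{f(x)\,dx}{(x+y)^{n+1}}+(-1)^n\int_0^1q_1^{(n)}f\,dx .$$
Since $|q(-y)|\ge y^{\theta n}$, taking $n$-th roots and using (14) gives $y^{\theta-1}\le8$. This is false for small $y$, which proves the lower bound.

For $f=e^{-1/(1-x^2)}$, induction gives $f^{(n)}=p_n(x)(1-x^2)^{-2n}f$, where $p_n\not\equiv0$ is a polynomial of degree at most $3n-2$. The function $1-e^{-1/(1+y^2)}$ and all its derivatives tend to $0$ at $\pm\infty$. So its $n$-th derivative has at least $n$ distinct real zeros. Substituting $x=iy$ shows that $p_n$ has at least $n-1$ non-real zeros. It therefore has at most $2n-1$ real zeros. ∎
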